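\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\gnp}{\mathcal{G}_{n,p}}

\begin{document}
\title{A Note on Pebbling and Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \textit{Class~$0$} when its pebbling number equals its order.
Czygrinow, Hurlbert, Kierstead and Trotter proved that connectivity
$2^{2d+3}$ forces a graph of diameter at most $d$ to be Class~$0$.
We give a short proof of their theorem, for which connectivity
$2^{2d+1}$ is enough. It uses Menger's theorem in one place, applied to
packets of pebbles, and ends with a double count.
\end{abstract}
\maketitle

% =============================================================
\section{Introduction}\label{s:intro}
% =============================================================
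A \textit{pebbling} $\phi$ of a finite graph $\bfG=(V,E)$ places a
number $\phi(v)\ge0$ of pebbles on each vertex $v$. For $C\subseteq V$
we write $\phi(C)$ for the number of pebbles on $C$, and we call
$\phi(V)$ the \textit{size} of $\phi$. A vertex is \textit{occupied} if
it holds a pebble. A \textit{move} takes two pebbles off one vertex and
puts one pebble on a neighbor. The \textit{descendants} of $\phi$ are
the pebblings that result from zero or more moves, and $\phi$
\textit{reaches} $v$ if $v$ is occupied in one of them.

The \textit{pebbling number} $f(\bfG)$ is the least $p$ such that every
pebbling of size $p$ reaches every vertex. Fewer than $|V|$ pebbles can
be placed so that some vertex is empty and no move is possible, so
$f(\bfG)\ge|V|$. When equality holds, $\bfG$ is called
\textit{Class~$0$}.

Clarke, Hochberg and Hurlbert~\cite{CHH} conjectured that for every $d$
some connectivity $k(d)$ suffices to make a graph of diameter $d$
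Class~$0$. They showed that the least such value is $3$ for $d=2$, and
that in general it must be $\Omega(2^d/d)$. Czygrinow, Hurlbert,
Kierstead and Trotter settled the conjecture as follows.

\begin{theorem}[\cite{CHKT}]\label{t:old}
For $d\ge1$, every $2^{2d+3}$-connected graph of diameter at most $d$
is Class~$0$.
\end{theorem}

We know of no other proof in the literature. Curtis, Hines, Hurlbert and
Moyer~\cite{CHHM} asked whether the connectivity requirement can be
lowered. The proof given here lowers it by a factor of four, but leaves
its order of growth unchanged.

Our argument keeps the broad plan of~\cite{CHKT}: use Menger's theorem
in an auxiliary graph to cut off a vertex holding several pebbles, make
such choices greedily, and finish by counting. In~\cite{CHKT} all the
separators are computed in the original pebbling, and the regions they
enclose may overlap. That proof therefore takes many disjoint paths from
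each chosen vertex to the target, truncates them, and uses the order of
the choices to control their intersections.

Two changes remove this work. First, we cut by discarding pebbles, so
the separator never has to be translated into a set of vertices of
$\bfG$. Second, we empty each region and its neighborhood before looking
for the next one. The regions are then disjoint by construction, and
connectivity is needed only to say that each has many neighbors. No
system of paths to the target appears.

The term \textit{slide} is taken from Alc\'on, Gutierrez and
Hurlbert~\cite{AGH}, who also use Menger's theorem to route disjoint
pairs of pebbles. Our last step is the familiar count that relates
toughness to connectivity in graphs with no large induced star; see
Matthews and Sumner~\cite{MS} for the claw-free case.

% =============================================================
\section{The Principal Result}\label{s:proof}
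% =============================================================
This section proves the following form of Theorem~\ref{t:old}.

\begin{theorem}\label{t:main}
For $d\ge1$, every $2^{2d+1}$-connected graph of diameter at most $d$
is Class~$0$.
\end{theorem}

The only result we quote is Menger's
theorem~\cite[Theorem~3.3.1]{D}: if $A$ and $D$ are sets of vertices in
a finite graph, then the largest number of vertex-disjoint paths from
$A$ to $D$ equals the smallest size of a set of vertices meeting all
paths from $A$ to $D$. A single vertex of $A\cap D$ counts as such a
path.

For $C\subseteq V$, let $N(C)$ be the set of vertices outside $C$ with a
neighbor in $C$, and let $N[C]=C\cup N(C)$. A \textit{slide} to $v_m$ is
a walk $v_0,\dots,v_m$, with $m\ge1$, together with distinct pebbles,
two on $v_0$ and one on each of $v_1,\dots,v_{m-1}$. Moving along the
walk brings one pebble to $v_m$ and disturbs no pebble outside the
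slide. Hence $s$ slides to $v$ with no pebbles in common bring $s$
pebbles to $v$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $t=2^d$, and let $\bfG=(V,E)$ be $2t^2$-connected with diameter at
most $d$. Suppose that a pebbling $\phi$ of size $|V|$ fails to reach a
vertex $z_0$. From $2^d$ pebbles on one vertex we could reach $z_0$ by
halving along a shortest path. Therefore
\begin{equation}\label{e:cap}
\text{no descendant of $\phi$ has $t$ or more pebbles on one vertex.}
\end{equation}

\medskip
\noindent\textbf{Claim 1.}
Let $\psi\le\phi$ be a pebbling and $b$ a vertex with $\psi(b)\ge2$.
Then $b$ lies in a connected set $C$ of vertices, all occupied in
$\psi$, such that
\[
\psi(N[C])<|C|+2t.
\]

\noindent\textit{Proof.}
On each vertex other than $b$, divide the pebbles of $\psi$ into
\textit{packets}: as many pairs as possible, and at most one single
pebble. Let $\bfH$ be the graph whose vertices are the packets, two
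packets being adjacent when they lie on adjacent vertices of $\bfG$.
Let $A$ be the set of pairs, and $D$ the set of packets on neighbors
of~$b$.

A path in $\bfH$ from $A$ to $D$ supplies the pebbles for a slide
to~$b$, and disjoint paths supply different pebbles. By~\eqref{e:cap},
there are fewer than $t-\psi(b)$ disjoint paths of this kind. So by
Menger's theorem, some set $S$ of fewer than $t-\psi(b)$ packets meets
every path from $A$ to $D$.

Discard the packets in $S$. In the subgraph of $\bfG$ induced by the
vertices that are still occupied, let $C$ be the vertex set of the
component containing $b$. No pebble remains on $N(C)$. Also, no pair
remains on a vertex $v\in C-\{b\}$. Otherwise we could follow a path in
$C$ from $v$ to $b$, taking that pair and then a remaining packet from
each interior vertex, and obtain a path from $A$ to $D$ that
misses~$S$. Thus exactly one pebble remains on each vertex of
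$C-\{b\}$. At most $2|S|$ pebbles were discarded, so
\[
\psi(N[C])\le(|C|-1)+\psi(b)+2|S|<|C|+2t.
\]
\hfill$\triangle$

\medskip
Now start from $\phi$ and repeat the following step as long as some
vertex holds at least two pebbles. Apply Claim~1 to such a vertex and
the current pebbling, and then remove all pebbles from $N[C]$, where $C$
is the set obtained. Let $C_1,\dots,C_q$ be the sets produced, in order.
We have $q\ge1$, because $\phi$ has size $|V|$ and leaves $z_0$ empty.
Put
\[
X=N(C_1)\cup\dots\cup N(C_q).
\]

\medskip
\noindent\textbf{Claim 2.}
The sets $C_1,\dots,C_q,X$ are pairwise disjoint, and $|X|<2tq$.

\medskip
\noindent\textit{Proof.}
If $i<j$, then at step $j$ the set $N[C_i]$ is already empty of pebbles,
while every vertex of $C_j$ is occupied. So $C_i$ and $C_j$ are disjoint
and no edge joins them. This gives the first assertion.

We began with $|V|$ pebbles. We end with at most one on each vertex, and
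with none on $C_1\cup\dots\cup C_q\cup X$. Hence at least
$|X|+\sum_i|C_i|$ pebbles were removed. By Claim~1, fewer than
$2tq+\sum_i|C_i|$ were removed.
\hfill$\triangle$

\medskip
To finish, return to the original pebbling $\phi$. Each $C_i$ is
connected, all its vertices are occupied, and one of them holds at least
two pebbles. So every vertex of $N(C_i)$ is the end of a slide using
only pebbles on $C_i$. This has two consequences. First,
$z_0\notin N[C_i]$, so $N(C_i)$ separates $C_i$ from $z_0$, and
$|N(C_i)|\ge2t^2$. Second, since the $C_i$ are disjoint, \eqref{e:cap}
shows that each vertex of $X$ lies in fewer than $t$ of the sets
$N(C_i)$. With Claim~2, we get
\[
2t^2q\le\sum_{i=1}^q|N(C_i)|\le t|X|<2t^2q,
\]
a contradiction.
\end{proof}

% =============================================================
\section{Threshold}\label{s:thresh}
% =============================================================
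Let $\gnp$ be the random graph on $n$ vertices with independent edges of
probability $p=p(n)$. In~\cite{CHKT}, Theorem~\ref{t:old} is used to
bound the threshold at which $\gnp$ becomes Class~$0$. For completeness
we record that application. Neither the statement nor its derivation is
new.

\begin{corollary}[\cite{CHKT}]\label{c:random}
Fix $\varepsilon>0$. If $p\ge n^{\varepsilon-1}$, then the probability
that $\gnp$ is Class~$0$ tends to $1$ as $n\to\infty$.
\end{corollary}

\begin{proof}
For fixed integers $d\ge2$ and $k\ge1$, the following hold with
probability tending to $1$.
\begin{enumerate}
\item If $p^dn^{d-1}-2\ln n\to\infty$, then $\gnp$ has diameter at most
$d$ (see~\cite{B}).
\item If $np-\ln n-(k-1)\ln\ln n\to\infty$, then $\gnp$ is $k$-connected
(see~\cite{ER}).
\end{enumerate}
Choose $d\ge2$ with $\varepsilon d>1$, and let $k=2^{2d+1}$. Then
$p^dn^{d-1}\ge n^{\varepsilon d-1}$ and $np\ge n^{\varepsilon}$, so both
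conditions are met and Theorem~\ref{t:main} applies.
\end{proof}

\end{document}
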